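\documentclass[onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb}
\let\proof\relax
\let\endproof\relax
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\R{{\mathbb R}}
\def\Ex{{\mathbb E}}
\DeclareMathOperator{\hgt}{ht}

\title{Longer Shortened Array Codes of Girth Ten and Twelve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An array code of prime modulus $q$ can be shortened to girth twelve by keeping only block-columns whose labels avoid certain linear equations in at most five variables. The best earlier methods keep $q^{1/3-o(1)}$ block-columns. We show that $q^{9/25-o(1)}$ can be kept, for every column weight and every fixed set of block-row labels that does not itself force cycles of length eight. The same construction gives codes of length $n$ and minimum distance six, over every fixed alphabet, with redundancy coefficient $25/9$ in front of $\log n$; the best general coefficient was $3$. For column weight three and girth ten, we construct array codes with $\Omega(\sqrt q)$ block-columns, so the upper bound of Milenkovic, Kashyap and Leyba has the correct order of magnitude in that case. For girth twelve and column weight at least three, we lower their bound to $O(\sqrt q/(\log q)^{1/20})$. The exact exponent for girth twelve remains open.
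\end{abstract}

\section{Introduction}

Array codes \cite{Fan} are quasi-cyclic low-density parity-check (LDPC) codes specified by a prime $q$ and two lists of residues modulo $q$, one labeling the block-rows of the parity-check matrix and the other its block-columns. Their Tanner graphs contain cycles of length six in general. The girth can be raised by deleting block-columns, although never beyond twelve \cite{Fos}. If there are $r$ block-rows and $s$ block-columns survive, then the code has length $qs$ and designed rate $1-r/s$. The basic design problem is therefore to make $s$ as large as possible for a given modulus and girth.

Milenkovic, Kashyap and Leyba \cite{MKL} recast this as a problem about sets of residues without solutions to linear equations. Extending Behrend's construction \cite{Beh}, they found sets of size $q^{1-o(1)}$ that avoid any fixed system of equations in which one variable is a weighted average of the others \cite[Theorem~12]{MKL}. All equations governing six-cycles have this form. For girth ten or more, they proved that $s\le\sqrt{q-3/4}+1/2$ \cite[Theorem~9(b)]{MKL}. Their lower bound does not reach these girths, because eight-cycles and ten-cycles give equations with at least two coefficients of each sign.

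Later progress has come from the study of hypergraphs and of codes with fixed minimum distance. Building on a method of Ruzsa \cite{Ruz}, Haymaker, Tait and Timmons \cite{HTT} obtained the exponent $1/2$ in the hypergraph analogue of the girth-ten problem for $r\in\{4,5,6\}$. They also obtained the exponent $1/3$ in the analogue of the girth-twelve problem, using linear codes of distance six. Yekhanin \cite{Yek} recently combined moment checks with a Behrend construction over number fields. His results are stated for nonlinear codes, but after a digit expansion his construction gives array codes of any column weight with $s=q^{1/2-o(1)}$ for girth ten and $s=q^{1/3-o(1)}$ for girth twelve. To our knowledge, $1/3$ is the best exponent previously available for array codes of girth twelve. It is the reciprocal of the redundancy coefficient $3$ at distance six, which goes back to Dumer \cite{Dum} and is matched, but not improved, in \cite{Yek}. In the other direction, a theorem of Conlon, Fox, Sudakov and Zhao \cite{CFSZ} implies that $s=o(\sqrt q)$ for girth twelve and $r\ge3$.

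Our main result is that girth twelve is attainable with
$$
s\ge q^{9/25}\,e^{-O(\sqrt{\log q})}
$$
for every column weight. The construction has three parts. Quadratic checks over a field of order $p^{10}$ force the points of any short relation to lie on a line over $\F_p$. A hypersurface of F\"uhrer and Taranchuk \cite{FT} excludes five collinear points. Yekhanin's form of the Behrend construction excludes the four-point configurations that remain. The strategy of first forcing collinearity and then removing it comes from \cite{Dum,YD,Yek}. The gain here comes from treating four-point and five-point relations separately, so that only the latter cost a power of $q$.

We also prove two complementary results. For $r=3$ and girth ten, suitable block-row labels allow $s=\Omega(\sqrt q)$, which matches the upper bound of \cite{MKL} to within a constant factor. For $r\ge3$ and girth twelve, we show that $s=O(\sqrt q/(\log q)^{1/20})$.

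Section~\ref{sec:array} fixes the notation and recalls the criterion for cycles. Section~\ref{sec:girth} states the existence theorems for array codes and reduces the main one to an additive problem. Section~\ref{sec:avoid} gives upper and lower bounds for sets avoiding cycle-governing equations. The constructions are presented in Section~\ref{sec:constr}, and Section~\ref{sec:concl} discusses the gap that remains. Two proofs are deferred to the Appendix.

\section{Array Codes}\label{sec:array}

Throughout, $q$ is an odd prime, $\Z_N$ is the ring of integers modulo $N$, and logarithms without a subscript are natural. For a real number $t$, we write $\|t\|$ for its distance to the nearest integer.

Let $P$ be the $q\times q$ permutation matrix of a cyclic shift by one position. Given $A,S\subset\Z_q$, let $H(A,S)$ be the block matrix that has $P^{ax}$ in block-row $a\in A$ and block-column $x\in S$. The code with this parity-check matrix is a \emph{shortened array code} of \emph{modulus} $q$ and column weight $r=|A|$. The elements of $A$ and $S$ are its \emph{block-row labels} and \emph{block-column labels}. The girth of $H(A,S)$ means the girth of its Tanner graph.

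A \emph{closed path} of length $2k$, $k\ge2$, consists of labels $b_1,\ldots,b_k\in A$ and $x_1,\ldots,x_k\in S$ such that $b_i\ne b_{i-1}$ and $x_i\ne x_{i-1}$ for all $i$, with indices read modulo $k$. Its \emph{governing equation} is
\begin{equation}\label{eq:gov}
\sum_{i=1}^k (b_i-b_{i-1})\,x_i\equiv0\pmod q.
\end{equation}
We use the following standard criterion from \cite{Fan}; see also \cite[Theorem~2.1]{Fos} and \cite[Theorem~1]{MKL}.

\begin{theorem}\label{thm:fan}
The girth of $H(A,S)$ exceeds $2k$ if and only if no closed path of length at most $2k$ satisfies its governing equation.
\end{theorem}

Let $s_g(q;A)$ be the largest size of a set $S$ for which $H(A,S)$ has girth at least $g$. Recall that $A$ is a \emph{Sidon set} if the differences $a-a'$, over ordered pairs of distinct elements of $A$, are all different. If $A$ is not a Sidon set, then any two block-columns support a cycle of length eight, as observed in \cite{MKL}. Only Sidon sets of block-row labels are therefore relevant to girths ten and twelve.

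\section{Array Codes of Girth Ten and Twelve}\label{sec:girth}

The number of governing equations grows quickly with the column weight. Instead of listing them, we avoid all equations with few variables and bounded coefficients.

\begin{definition}
A vector $(c_1,\ldots,c_n)$, $n\ge1$, of nonzero integers is \emph{$D$-admissible} if $\sum_i c_i=0$ and $\sum_i|c_i|\le D$. A subset $S$ of an abelian group is \emph{$(h,D)$-free} if
$$
c_1x_1+\cdots+c_nx_n\ne0
$$
whenever $n\le h$, the vector $(c_1,\ldots,c_n)$ is $D$-admissible, and $x_1,\ldots,x_n$ are distinct elements of $S$.
\end{definition}

\begin{lemma}\label{lem:reduce}
Let $A$ be a Sidon set of integers between $0$ and $L$, let $q>L$, and let $h\in\{4,5\}$. If $S\subset\Z_q$ is $(h,5L)$-free, then $H(A,S)$ has girth at least $2h+2$.
\end{lemma}

\begin{proof}
Suppose that a closed path of length $2k$, with $k\le h$, satisfies \eqref{eq:gov}. Regard the coefficients $b_i-b_{i-1}$ as integers, and add up those attached to the same block-column. Every total is zero, since otherwise the nonzero totals would form a $5L$-admissible vector and give a forbidden relation. The individual coefficients are nonzero, so every block-column on the path occupies at least two of the $k$ positions. No two of these positions are cyclically adjacent.

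This is impossible for $k\le3$. For $k=5$, each block-column would occupy exactly two positions, which is impossible as well. For $k=4$ we must have $x_1=x_3$, and the total attached to $x_1$ gives $b_1-b_4=b_2-b_3$. The Sidon property then yields $b_1=b_2$, a contradiction. Theorem~\ref{thm:fan} completes the proof.
\end{proof}

Our main theorem follows at once from Lemma~\ref{lem:reduce} and Theorem~\ref{thm:free} below.

\begin{theorem}\label{thm:main}
Let $A$ be a finite Sidon set of non-negative integers. There is a constant $C=C(A)$ such that, for all sufficiently large primes $q$,
$$
s_{12}(q;A)\ge q^{9/25}\,e^{-C\sqrt{\log q}}.
$$
\end{theorem}

Equivalently, array codes of girth twelve with $s$ block-columns exist with modulus $s^{25/9+o(1)}$, where the earlier methods need $s^{3+o(1)}$.

In the same way, Theorem~\ref{thm:free} gives $s_{10}(q;A)\ge\sqrt q\,e^{-C\sqrt{\log q}}$, a bound that is essentially contained in \cite{Yek}. With three block-rows, the subpolynomial loss can be removed if the block-row labels are allowed to depend on $q$.

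\begin{theorem}\label{thm:three}
There is an absolute constant $c>0$ with the following property. For every sufficiently large prime $q$, there is a set $A\subset\Z_q$ of three labels such that
$$
c\sqrt q\le s_{10}(q;A)\le\sqrt{q-3/4}+1/2.
$$
\end{theorem}

The upper bound is \cite[Theorem~9(b)]{MKL}. The lower bound is proved in Section~\ref{sec:three}.

\section{Avoiding Solutions to Cycle-Governing Equations}\label{sec:avoid}

\subsection{Upper bounds}

The upper bound in Theorem~\ref{thm:three} uses only cycles of length eight. Once there are three block-rows, the absence of ten-cycles gives a further saving.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that, for every odd prime $q$ and every $A\subset\Z_q$ with $|A|\ge3$,
$$
s_{12}(q;A)\le \frac{C\sqrt q}{(\log q)^{1/20}}.
$$
\end{theorem}

The proof, given in the Appendix, uses the smoothing argument by which Prendiville \cite{Pre} obtained an effective form of the Sidon-set theorem of \cite{CFSZ}. His result covers general five-variable equations, with a saving that is a power of $\log\log q$. We save a power of $\log q$ because the equation of a ten-cycle on three block-rows has polynomially many solutions in every dense set. This is an arithmetic counterpart of a theorem of Gishboliner, Shapira and Wigderson \cite{GSW} on triangles and pentagons in graphs.

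\subsection{Lower bounds}

\begin{theorem}\label{thm:free}
For every integer $D\ge2$ there is a constant $C=C(D)$ such that, for all sufficiently large integers $N$, the group $\Z_N$ contains
\begin{itemize}
\item[(a)] a $(4,D)$-free set of size at least $N^{1/2}e^{-C\sqrt{\log N}}$, and
\item[(b)] a $(5,D)$-free set of size at least $N^{9/25}e^{-C\sqrt{\log N}}$.
\end{itemize}
\end{theorem}

Part (a) is implicit in \cite{Yek}, and we include it because its proof is a step in that of part (b). Part (b) also improves the redundancy of codes of minimum distance six.

\begin{corollary}\label{cor:codes}
For every fixed alphabet size $Q\ge2$ and all sufficiently large $n$, there is a $Q$-ary code of length $n$ and minimum distance at least six whose redundancy is at most
$$
\frac{25}{9}\log_Q n+O_Q(\sqrt{\log n}).
$$
\end{corollary}

\begin{proof}
Put $D=5(Q-1)$. By Theorem~\ref{thm:free}(b), there is a $(5,D)$-free set $\{x_1,\ldots,x_n\}\subset\Z_N$ with $N\le n^{25/9}e^{O_Q(\sqrt{\log n})}$. Classify the words $u\in\{0,\ldots,Q-1\}^n$ by the values of $\sum_i u_i \bmod (D+1)$ and $\sum_i u_ix_i\in\Z_N$. Suppose that two distinct words of one class differ in at most five positions. Their nonzero coordinate differences have a sum that is divisible by $D+1$ and at most $D$ in absolute value, hence zero. These differences form a $D$-admissible vector and give a forbidden relation. Thus every class has minimum distance at least six, and the largest class contains at least $Q^n/((D+1)N)$ words.
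\end{proof}

The codes in Corollary~\ref{cor:codes} are not linear in general. The best previous coefficient valid for all alphabets was $3$ \cite{Dum,Yek}. Smaller coefficients are known for some very small alphabets; for $Q=2$, for example, the optimal value is $2$.

\section{Construction Methods}\label{sec:constr}

We build the sets of Theorem~\ref{thm:free} in a vector space over an auxiliary prime field $\F_p$, and then transfer them to $\Z_N$. The transfer rests on an elementary fact. If $\xi_0,\ldots,\xi_{k-1}$ are integers whose absolute values are less than an integer $b\ge2$, then
\begin{equation}\label{eq:digits}
\Bigl|\sum_{j=0}^{k-1}\xi_jb^j\Bigr|<b^k,
\quad\text{and the sum is zero only if every $\xi_j$ is zero.}
\end{equation}

\begin{lemma}\label{lem:lift}
Let $D\ge2$, let $T\subset\F_p^m$ be $(h,D)$-free, and let $N\ge(Dp)^m$. Then $\Z_N$ contains an $(h,D)$-free set of size $|T|$.
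\end{lemma}

\begin{proof}
Represent the coordinates $y_0,\ldots,y_{m-1}$ of $y\in\F_p^m$ by integers between $0$ and $p-1$, and put $\iota(y)=\sum_jy_j(Dp)^j\in\Z_N$. Suppose that $\sum_ic_i\,\iota(y^{(i)})=0$ with $\sum_i|c_i|\le D$. The integers $\xi_j=\sum_ic_iy^{(i)}_j$ satisfy $|\xi_j|<Dp$, so they all vanish by \eqref{eq:digits}. Hence $\sum_ic_iy^{(i)}=0$ in $\F_p^m$. It follows that $\iota$ is injective and that $\iota(T)$ is $(h,D)$-free.
\end{proof}

We will also work in the ring $R=\Z[\sqrt\Delta]\subset\R$, where $\Delta$ is a positive integer. Its rank is $\rho=1$, with basis $\{1\}$, if $\Delta$ is a square. Otherwise its rank is $\rho=2$, with basis $\{1,\sqrt\Delta\}$. The \emph{height} $\hgt(\xi)$ of $\xi\in R$ is the largest absolute value of its coefficients in this basis.

\begin{lemma}\label{lem:kernel}
Let $\ell$ be a prime and let $\phi:R\to\F_\ell$ be a ring homomorphism. If $\phi(\xi)=0$ and $\Delta\hgt(\xi)^\rho<\ell$, then $\xi=0$.
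\end{lemma}

\begin{proof}
This is clear for $\rho=1$. For $\rho=2$, write $\xi=u+v\sqrt\Delta$. The integer $u^2-\Delta v^2$ is divisible by $\ell$ and has absolute value at most $\Delta\hgt(\xi)^2$, so it is zero. Since $\Delta$ is not a square, $u=v=0$.
\end{proof}

\subsection{Relations among four points}

This subsection follows the distance-five argument of Yekhanin \cite{Yek}. The first lemma is a special case of his sphere construction over number fields; a proof is included in the Appendix.

\begin{lemma}\label{lem:sphere}
Fix integers $m_1\ne0$, $m_2$ and $\Delta>0$. Let $p$ be a sufficiently large prime, and let $\delta\in\F_p$ satisfy $\delta^2=\Delta$. Then there is a subset of $\F_p$ of size at least $p\,e^{-O(\sqrt{\log p})}$ that contains no three distinct elements $x,y,z$ with
\begin{equation}\label{eq:ratio}
m_1(z-x)=(m_2+\delta)(y-x).
\end{equation}
The implied constant depends only on $m_1$, $m_2$ and $\Delta$.
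\end{lemma}

Call a prime $p$ \emph{suitable} if $p\equiv-1\pmod{8\cdot D!}$. For such a prime, $-1$ is a quadratic non-residue, while every prime not exceeding $D$ is a quadratic residue, by quadratic reciprocity. By the prime number theorem for arithmetic progressions, the interval $[y/2,y]$ contains a suitable prime for all sufficiently large $y$.

\begin{lemma}\label{lem:four}
For every sufficiently large suitable prime $p$, there is a set $B_0\subset\F_p$ with $|B_0|\ge p\,e^{-O_D(\sqrt{\log p})}$ such that no four distinct elements $x_1,\ldots,x_4$ of $B_0$ satisfy
\begin{equation}\label{eq:moments}
\sum_{i=1}^4c_ix_i=\sum_{i=1}^4c_ix_i^2=0
\end{equation}
with a $D$-admissible vector $(c_1,\ldots,c_4)$.
\end{lemma}

\begin{proof}
Consider a solution of \eqref{eq:moments} in distinct elements of $\F_p$. Reorder the terms so that $c_3$ and $c_4$ have the same sign; then $m_1=c_3(c_3+c_4)$ is nonzero. Since $\sum_ic_i=0$, the system \eqref{eq:moments} is invariant under affine changes of variable. With $\lambda=(x_3-x_1)/(x_2-x_1)$ and $t=(x_4-x_1)/(x_2-x_1)$, it becomes
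$$
c_2+c_3\lambda+c_4t=c_2+c_3\lambda^2+c_4t^2=0.
$$
Eliminating $t$ gives $m_1\lambda^2+2c_2c_3\lambda+c_2(c_2+c_4)=0$. Completing the square and using $c_1=-(c_2+c_3+c_4)$, we obtain
$$
(m_1\lambda+c_2c_3)^2=c_1c_2c_3c_4 .
$$
The integer $\Delta=c_1c_2c_3c_4$ is thus a square modulo $p$. Its prime factors are at most $D$ and $p$ is suitable, so $\Delta>0$. Hence $(x,y,z)=(x_1,x_2,x_3)$ satisfies \eqref{eq:ratio} with $m_2=-c_2c_3$ and some square root $\delta$ of $\Delta$.

The number of equations \eqref{eq:ratio} arising in this way, and the sizes of their parameters $m_1,m_2,\Delta$, are bounded in terms of $D$. For each of them take the set given by Lemma~\ref{lem:sphere}, and intersect independent uniformly random translates of these sets. The intersection avoids all the equations, and its expected density is the product of the individual densities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}(a)]
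Choose a suitable prime $p\in[y/2,y]$, where $y=N^{1/2}/D$, and let $T=\{(x,x^2):x\in B_0\}$. A relation among at most three distinct points of $T$ is impossible, by the Vandermonde determinant. A relation among four is excluded by Lemma~\ref{lem:four}. So $T$ is $(4,D)$-free, and Lemma~\ref{lem:lift} applies with $m=2$.
\end{proof}

\subsection{Relations among five points}

Let $E=\F_{p^{10}}$, and write $\bar x=x^{p^5}$ for the automorphism of $E$ of order two. Define
\begin{equation}\label{eq:Phi}
\Phi(x)=(x,\ x\bar x,\ x^p\bar x)\in E\times\F_{p^5}\times E\cong\F_p^{25}.
\end{equation}
The next lemma shows that these $25$ checks leave only collinear relations. Checks of this type, and conclusions of this type, originate in the work of Dumer \cite{Dum} and of Yekhanin and Dumer \cite{YD}. The dimension count in the proof is of the kind used by van Lint and Wilson \cite{vLW}.

\begin{lemma}\label{lem:herm}
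Let $x_1,\ldots,x_n$ be distinct elements of $E$, where $1\le n\le5$, and let $c_1,\ldots,c_n$ be nonzero elements of $\F_p$. Suppose that
$$
\sum_ic_i=0\quad\text{and}\quad\sum_ic_i\Phi(x_i)=0 .
$$
Then $n\ge4$, the ratios $t_i=(x_i-x_1)/(x_2-x_1)$ all lie in $\F_p$, and $\sum_ic_it_i=\sum_ic_it_i^2=0$.
\end{lemma}

\begin{proof}
The form $\langle\mathbf y,\mathbf z\rangle=\sum_ic_iy_i\bar z_i$ on $E^n$ is Hermitian and non-degenerate. Let $U$ be the $E$-linear span of
$$
\mathbf 1=(1,\ldots,1),\qquad \mathbf x=(x_1,\ldots,x_n),\qquad \mathbf x'=(x_1^p,\ldots,x_n^p).
$$
The hypotheses say that
$$
\langle\mathbf 1,\mathbf 1\rangle=\langle\mathbf x,\mathbf 1\rangle=\langle\mathbf x,\mathbf x\rangle=\langle\mathbf x',\mathbf x\rangle=0 .
$$
Raising the second and third of these to the $p$th power, and using $c_i^p=c_i$, we also get $\langle\mathbf x',\mathbf 1\rangle=\langle\mathbf x',\mathbf x'\rangle=0$. Therefore $U\subset U^\perp$, and $\dim U\le n/2$.

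The condition $\sum_ic_i=0$ implies $n\ge2$, so $\mathbf 1$ and $\mathbf x$ are linearly independent. Hence $n\ge4$ and $\dim U=2$. It follows that there are $\alpha,\beta\in E$ with $x_i^p=\alpha x_i+\beta$ for all $i$. Then $(x_i-x_1)^p=\alpha(x_i-x_1)$ for all $i$. Dividing by the same identity for $i=2$ gives $t_i^p=t_i$, that is, $t_i\in\F_p$.

Finally, the vector $\mathbf t=(t_1,\ldots,t_n)$ belongs to $U$. Thus $\langle\mathbf t,\mathbf 1\rangle=\langle\mathbf t,\mathbf t\rangle=0$, which are the two remaining assertions.
\end{proof}

For $n=4$, the ratios $t_i$ are confined to the boundedly many patterns treated in Lemma~\ref{lem:four}. For $n=5$ they range over a conic, with about $p$ points, so a different tool is needed. We use the following case of the construction of F\"uhrer and Taranchuk \cite{FT}.

\begin{lemma}\label{lem:FT}
There is a set $X\subset\F_p^{10}$ of size $p^9$ that contains no five collinear points.
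\end{lemma}

\begin{proof}
Identify $\F_p^{10}$ with $\F_p\times\F_{p^2}\times\F_{p^3}\times\F_{p^4}$. Let $N_j$ be the norm from $\F_{p^j}$ to $\F_p$, and let $X$ be the zero set of
$$
F(y_1,y_2,y_3,y_4)=y_1+N_2(y_2)+N_3(y_3)+N_4(y_4).
$$
Since $y_1$ is determined by the other components, $|X|=p^9$. Consider a line $\{a+tb:t\in\F_p\}$, and let $j$ be the largest index with $b_j\ne0$. Then $F(a+tb)$ is a polynomial in $t$ of degree $j\le4$, with leading coefficient $N_j(b_j)\ne0$. It has at most four roots.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}(b)]
Choose a suitable prime $p\in[y/2,y]$, where $y=N^{1/25}/D$. Identify $E$ with $\F_p^{10}$ by means of a basis over $\F_p$, and take $B_0$ and $X$ from Lemmas~\ref{lem:four} and~\ref{lem:FT}. Averaging over $z\in\F_p^{10}$ shows that, for some $z$, the set
$$
B=X\cap\bigl(z+B_0^{10}\bigr)
$$
satisfies
$$
|B|\ge p^9\left(\frac{|B_0|}{p}\right)^{10}\ge N^{9/25}e^{-O_D(\sqrt{\log N})}.
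$$
The map $\Phi$ is injective. We claim that $\Phi(B)$ is $(5,D)$-free.

Suppose instead that $\sum_{i=1}^nc_i\Phi(x_i)=0$, where $n\le5$, the $x_i$ are distinct elements of $B$, and the vector $(c_i)$ is $D$-admissible. As $p>D$, Lemma~\ref{lem:herm} applies. It shows that $n\in\{4,5\}$ and that $x_i=x_1+t_ib$, where $b=x_2-x_1$ and the $t_i$ are distinct elements of $\F_p$ with $\sum_ic_it_i=\sum_ic_it_i^2=0$.

If $n=5$, then $X$ contains five collinear points, contrary to Lemma~\ref{lem:FT}. If $n=4$, choose a coordinate in which $b$ is nonzero. In that coordinate, the vectors $x_i-z$ have four distinct entries, all in $B_0$. These entries are the images of $t_1,\ldots,t_4$ under an affine map of $\F_p$, so they satisfy \eqref{eq:moments}. This contradicts Lemma~\ref{lem:four}.

The claim follows, and Lemma~\ref{lem:lift} with $m=25$ transfers $\Phi(B)$ to $\Z_N$.
\end{proof}

\subsection{Three block-rows and girth ten}\label{sec:three}

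The loss in Theorem~\ref{thm:free}(a) occurs because the equations that survive on the parabola are translation-invariant. With three block-rows we can break this invariance, by making the labels act differently on the two coordinates of the parabola. Related multipartite constructions from parabolas appear in \cite{TV,HTT}. Without the quasi-cyclic requirement, the corresponding extremal problem was solved by Lazebnik and Verstra\"ete \cite{LV}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:three}]
At least one of $2$, $3$ and $6$ is a square modulo $q$. Call it $\Delta$, and choose $a\in\Z_q$ with $a^2=\Delta$. Let $R=\Z[\sqrt\Delta]$, and let $\phi:R\to\Z_q$ be the homomorphism with $\phi(\sqrt\Delta)=a$. The block-row labels will be
$$
A=\{0,1,a\}=\phi\bigl(\{0,1,\sqrt\Delta\}\bigr).
$$

Choose a prime $p\equiv-1\pmod{24}$ with $\sqrt q/140\le p\le\sqrt q/70$. There is a $\delta\in\F_p$ with $\delta^2=\Delta$, and $\delta\ne0,\pm1$. Let $\psi_\pm:R\to\F_p$ be the homomorphisms with $\psi_\pm(\sqrt\Delta)=\pm\delta$. For each $x\in\F_p$, there is a unique $y(x)\in R$ with coefficients between $0$ and $p-1$ such that
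$$
\psi_+(y(x))=x,\qquad\psi_-(y(x))=x^2 .
$$
If $d$ is the difference of two distinct elements of $\{0,1,\sqrt\Delta\}$, then the ratio $\psi_-(d)/\psi_+(d)$ depends only on the unordered pair. The three pairs give the three distinct nonzero elements of
$$
\mathcal K=\left\{1,\ -1,\ \frac{1+\delta}{1-\delta}\right\}.
$$

We first find a set $B\subset\F_p$ of positive density such that
\begin{equation}\label{eq:kappa}
\kappa(x_1+x_2)\ne\kappa'(x_3+x_4)
\end{equation}
for all $x_1,\ldots,x_4\in B$, not necessarily distinct, and all distinct $\kappa,\kappa'\in\mathcal K$. Call $x\in\F_p$ good if $\|2(\kappa-\kappa')x/p\|>1/10$ for all such $\kappa,\kappa'$. Each of the three pairs excludes at most $p/5+1$ elements, so at least $p/3$ elements are good when $p$ is large. Divide $\R/\Z$ into $40$ equal arcs, and classify the good elements $x$ according to the arcs containing the three points $\kappa x/p$, $\kappa\in\mathcal K$. Let $B$ be the largest class, so that $|B|\ge p/(3\cdot40^3)$. For $x_1,\ldots,x_4\in B$, the point $(\kappa(x_1+x_2)-\kappa'(x_3+x_4))/p$ lies within $4/40$ of $2(\kappa-\kappa')x_1/p$. It is therefore nonzero, which proves \eqref{eq:kappa}.

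Put $S=\{\phi(y(x)):x\in B\}$. By Lemma~\ref{lem:kernel}, $|S|=|B|$. Suppose that a closed path of length $2k\le8$, with block-row labels $b_i$ and block-column labels $\phi(y(x_i))$, satisfies its governing equation. Let $d_i\in R$ be the difference of elements of $\{0,1,\sqrt\Delta\}$ that corresponds to $b_i-b_{i-1}$. Then $\sum_id_i=0$, and $\sum_id_i\,y(x_i)$ is an element of the kernel of $\phi$ of height at most $28p$. Since $6(28p)^2<q$, this element is zero by Lemma~\ref{lem:kernel}. Apply $\psi_+$ and $\psi_-$, and write $c_i=\psi_+(d_i)\ne0$ and $\kappa_i=\psi_-(d_i)/c_i\in\mathcal K$. We obtain
\begin{equation}\label{eq:twisted}
\sum_ic_i=\sum_i\kappa_ic_i=\sum_ic_ix_i=\sum_i\kappa_ic_ix_i^2=0 .
\end{equation}

If $k=2$, then \eqref{eq:twisted} gives $x_1=x_2$, which is not allowed. If $k=3$, then the $\kappa_i$ are distinct, and \eqref{eq:twisted} gives
$$
c_1(x_1-x_3)=-c_2(x_2-x_3)\ne0,\qquad
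\kappa_1c_1(x_1^2-x_3^2)=-\kappa_2c_2(x_2^2-x_3^2).
$$
Division yields $\kappa_1(x_1+x_3)=\kappa_2(x_2+x_3)$, contrary to \eqref{eq:kappa}.

If $k=4$, then two opposite block-row labels coincide, and after a rotation we may assume that $b_2=b_4$. Then $d_2=-d_1$ and $d_4=-d_3$, so
$$
c_1(x_1-x_2)=c_3(x_4-x_3)\ne0,\qquad
\kappa_1c_1(x_1^2-x_2^2)=\kappa_3c_3(x_4^2-x_3^2).
$$
Division yields $\kappa_1(x_1+x_2)=\kappa_3(x_3+x_4)$. When $b_1\ne b_3$, we have $\kappa_1\ne\kappa_3$, and this contradicts \eqref{eq:kappa}. When $b_1=b_3$, we have $c_1=c_3$ and $\kappa_1=\kappa_3$. The equations $x_1-x_2=x_4-x_3$ and $x_1+x_2=x_3+x_4$ then force $x_1=x_4$, which is not allowed.

By Theorem~\ref{thm:fan}, $H(A,S)$ has girth at least ten.
\end{proof}

\section{Conclusion}\label{sec:concl}

For array codes of girth ten and column weight three, the largest number of block-columns is of order $\sqrt q$. For girth twelve and any fixed Sidon set $A$ of at least three block-row labels, we have shown that
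$$
q^{9/25}e^{-O(\sqrt{\log q})}\le s_{12}(q;A)\le O\!\left(\frac{\sqrt q}{(\log q)^{1/20}}\right).
$$
These results are asymptotic, and we make no claim about the moduli used in practice.

We have not determined the exponent for girth twelve, nor even whether it is smaller than $1/2$. Our value is the product $\frac25\cdot\frac9{10}$ of the contributions of Lemmas~\ref{lem:herm} and~\ref{lem:FT}. Lemma~\ref{lem:herm} holds in every even dimension $k$, with $5k/2$ checks. If, for some fixed even $k$ and all large $p$, the space $\F_p^k$ had a subset of size $p^{\beta k}$ with no five collinear points, then our proof would give the exponent $2\beta/5$. The method therefore cannot pass $2/5$.

For LDPC codes with no quasi-cyclic structure, the analogous exponent $3/8$ is available from generalized hexagons, by the work of Parvatov \cite{Par}. Our construction does not improve that bound, and we do not know whether array codes can reach it. We also leave open whether the order $\sqrt q$ is attainable at girth ten with four or more block-rows.

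\section*{Appendix}

This Appendix contains the proofs of Lemma~\ref{lem:sphere} and Theorem~\ref{thm:upper}.

\begin{proof}[Proof of Lemma~\ref{lem:sphere}]
Let $R=\Z[\sqrt\Delta]$ have rank $\rho$. There are a homomorphism $\phi:R\to\F_p$ and a choice of $\theta=\pm\sqrt\Delta$ such that $\phi(\theta)=\delta$. For a positive integer $M$, let $W$ be the set of the $M^\rho$ elements of $R$ whose coefficients lie between $0$ and $M-1$. There is an integer $L\ge2$, depending only on $m_1,m_2,\Delta$, such that
$$
u-v\quad\text{and}\quad m_1(w-u)-(m_2+\theta)(v-u)
$$
have height less than $LM$ for all $u,v,w\in W$. Take
$$
k=\bigl\lceil\sqrt{\log p}\,\bigr\rceil,\qquad M=\bigl\lfloor L^{-1}(p/\Delta)^{1/(\rho k)}\bigr\rfloor,
$$
so that $\Delta(LM)^{\rho k}\le p$. Define $\pi:W^k\to\F_p$ by
$$
\pi(u_0,\ldots,u_{k-1})=\phi\Bigl(\sum_ju_j(LM)^j\Bigr).
$$

Suppose that $\xi_0,\ldots,\xi_{k-1}\in R$ have height less than $LM$ and that $\phi(\sum_j\xi_j(LM)^j)=0$. By \eqref{eq:digits}, applied to each coefficient, the sum has height less than $(LM)^k$. It is therefore zero by Lemma~\ref{lem:kernel}, and \eqref{eq:digits} shows that every $\xi_j$ is zero. Consequently $\pi$ is injective, and if $\pi(\mathbf u),\pi(\mathbf v),\pi(\mathbf w)$ satisfy \eqref{eq:ratio}, then
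$$
m_1(\mathbf w-\mathbf u)=(m_2+\theta)(\mathbf v-\mathbf u)
$$
holds in $\R^k$. In particular, $\mathbf u,\mathbf v,\mathbf w$ are collinear.

For $\mathbf u\in W^k$, the coefficients of $\sum_ju_j^2\in R$ are non-negative and less than $2k\Delta M^2$. Some level set $V\subset W^k$ of this function therefore satisfies
$$
|V|\ge\frac{M^{\rho k}}{(2k\Delta M^2)^\rho}\ge p\,e^{-O(\sqrt{\log p})}.
$$
The last inequality uses $M^{\rho k}\ge(p/\Delta)(2L)^{-\rho k}$ and $M\le e^{\sqrt{\log p}}$. The set $V$ lies on a sphere in $\R^k$, so it has no three distinct collinear points. Thus $\pi(V)$ is the required set.
\end{proof}

We turn to the upper bound. Fix nonzero $\alpha,\beta,\gamma\in\Z_q$ with $\alpha+\beta+\gamma=0$, and consider the equation
\begin{equation}\label{eq:five}
\alpha(x_1-x_2+x_3)+\beta x_4+\gamma x_5=0 .
\end{equation}
For a probability distribution $\nu$ on $\Z_q$, let $\Lambda(\nu)$ be $q$ times the probability that five independent samples from $\nu$ satisfy \eqref{eq:five}. Write $\|\nu\|_2^2=\sum_x\nu(x)^2$.

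\begin{lemma}\label{lem:dense}
Every probability distribution $\nu$ on $\Z_q$ satisfies $\Lambda(\nu)\ge1/(q\|\nu\|_2^2)$.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be independent with distribution $\nu$. Let $f$ and $g$ be the distributions of $Y-X$ and $\alpha X+\beta Y$, respectively. The substitution $y=x_5$, $x=x_5-x_1+x_2$ turns \eqref{eq:five} into $\alpha x_3+\beta x_4=\alpha x+\beta y$. Hence
$$
\frac{\Lambda(\nu)}q=\sum_{x,y}\nu(y)f(y-x)g(\alpha x+\beta y)\ge\Ex Z,
\qquad Z=\frac{f(Y-X)\,g(\alpha X+\beta Y)}{\nu(X)}.
$$
The four positive random variables $Z$, $1/f(Y-X)$, $1/g(\alpha X+\beta Y)$ and $\nu(X)$ have product $1$. By H\"older's inequality, the product of their expectations is at least $1$. The second and third expectations are the sizes of the supports of $f$ and $g$, so each is at most $q$. The fourth is $\|\nu\|_2^2$. Thus $\Ex Z\ge1/(q^2\|\nu\|_2^2)$.
\end{proof}

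\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $S$ be a non-empty set for which $H(A,S)$ has girth at least twelve. Put $s=|S|$ and $K=q/s^2$. It suffices to show that $\log q=O(K^{10})$.

Take distinct $a_0,a_1,a_2\in A$, and put $\alpha=a_1-a_0$, $\beta=a_2-a_1$ and $\gamma=a_0-a_2$. Apply Theorem~\ref{thm:fan} to the block-row sequences $(a_1,a_2,a_0)$, $(a_1,a_0,a_1,a_0)$ and $(a_1,a_0,a_1,a_2,a_0)$. This gives the following facts, in the same order.
\begin{itemize}
\item[(i)] If $x,y,z\in S$ and $\alpha x+\beta y+\gamma z=0$, then $x=y=z$.
\item[(ii)] A nonzero residue has at most one representation as a difference of two elements of $S$. In particular $s(s-1)<q$, so $K\ge1/2$.
\item[(iii)] In every solution of \eqref{eq:five} in $S$, two cyclically adjacent variables are equal.
\end{itemize}

We count the solutions of \eqref{eq:five} in $S$. By (i), at most $s^2$ of them have $x_1=x_2$, and at most $s^2$ have $x_2=x_3$. Consider the remaining ones. If $x_3=x_4$ or $x_4=x_5$, there are at most $2s^2$ choices for $(x_3,x_4,x_5)$. Each choice determines the nonzero difference $x_1-x_2$, and hence the pair $(x_1,x_2)$, by (ii). If $x_5=x_1$, there are $s^2$ choices for $(x_1,x_4)$, and each determines $(x_2,x_3)$ in the same way. By (iii), there are at most $5s^2$ solutions in all. If $\mu$ is the uniform distribution on $S$, it follows that
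\begin{equation}\label{eq:few}
\Lambda(\mu)\le 5q/s^3=5K/s .
\end{equation}

For a distribution $\nu$, write $\hat\nu(\xi)=\sum_x\nu(x)e^{2\pi i\xi x/q}$, so that
$$
\Lambda(\nu)=\sum_{\xi\in\Z_q}\hat\nu(\alpha\xi)^2\,\hat\nu(-\alpha\xi)\,\hat\nu(\beta\xi)\,\hat\nu(\gamma\xi).
$$
By (ii), the equation $x_1-x_2=x_4-x_3$ has at most $2s^2$ solutions in $S$. Therefore
\begin{equation}\label{eq:L4}
\sum_\xi|\hat\mu(\xi)|^4\le2K .
\end{equation}
Put $M=\lceil252K^2\rceil$, and define
$$
\Gamma=\{\xi:|\hat\mu(\xi)|\ge1/M\},\qquad
T=\{x\in\Z_q:\|\xi x/q\|\le1/M\text{ for all }\xi\in\Gamma\}.
$$
By \eqref{eq:L4}, $|\Gamma|\le2KM^4=O(K^9)$. By the pigeonhole principle, $|T|\ge qM^{-|\Gamma|}$. If $|T|<s$, then $M^{|\Gamma|}>q/s\ge\sqrt{q/2}$, which gives $\log q=O(K^{10})$. We may therefore assume that $|T|\ge s$.

Let $\nu$ be the convolution of $\mu$ with the uniform distribution on $T$. Then $|\hat\nu|\le|\hat\mu|$ everywhere. Considering $\xi\in\Gamma$ and $\xi\notin\Gamma$ separately, we also have $|\hat\nu-\hat\mu|\le2\pi/M$ everywhere. In the Fourier expression for $\Lambda$, replace the five factors one at a time, and bound the sum over the other four by H\"older's inequality and \eqref{eq:L4}. This gives
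$$
|\Lambda(\nu)-\Lambda(\mu)|\le5\cdot\frac{2\pi}M\cdot2K\le\frac1{4K}.
$$

Next, let $X,X'$ be uniform on $S$ and $U,U'$ uniform on $T$, all independent. By (ii),
$$
\|\nu\|_2^2=\Pr[X-X'=U'-U]\le\frac1{s|T|}+\frac1{s^2}\le\frac2{s^2}.
$$
Lemma~\ref{lem:dense} gives $\Lambda(\nu)\ge1/(2K)$, and so $\Lambda(\mu)\ge1/(4K)$. Comparison with \eqref{eq:few} yields $s\le20K^2$. Hence $q=Ks^2\le400K^5$, and again $\log q=O(K^{10})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Beh}
F.~A. Behrend, ``On sets of integers which contain no three terms in arithmetical progression,'' \emph{Proc. Nat. Acad. Sci. USA}, vol.~32, pp.~331--332, 1946.

\bibitem{CFSZ}
D.~Conlon, J.~Fox, B.~Sudakov, and Y.~Zhao, ``The regularity method for graphs with few 4-cycles,'' \emph{J. London Math. Soc.}, vol.~104, 2021.

\bibitem{Dum}
I.~Dumer, ``Nonbinary double-error-correcting codes designed by means of algebraic varieties,'' \emph{IEEE Trans. Inf. Theory}, vol.~41, no.~6, 1995.

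\bibitem{Fan}
J.~L. Fan, ``Array codes as low-density parity-check codes,'' in \emph{Proc. 2nd Int. Symp. Turbo Codes and Related Topics}, Brest, France, 2000.

\bibitem{Fos}
M.~P.~C. Fossorier, ``Quasi-cyclic low-density parity-check codes from circulant permutation matrices,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~8, pp.~1788--1793, 2004.

\bibitem{FT}
J.~F\"uhrer and V.~Taranchuk, ``Large line-free sets and their applications,'' arXiv:2403.18611.

\bibitem{GSW}
L.~Gishboliner, A.~Shapira, and Y.~Wigderson, ``An efficient asymmetric removal lemma and its limitations,'' \emph{Forum Math. Sigma}, vol.~13, 2025.

\bibitem{HTT}
K.~Haymaker, M.~Tait, and C.~Timmons, ``Hypergraphs of girth 5 and 6 and coding theory,'' arXiv:2404.01839.

\bibitem{LV}
F.~Lazebnik and J.~Verstra\"ete, ``On hypergraphs of girth five,'' \emph{Electron. J. Combin.}, vol.~10, R25, 2003.

\bibitem{vLW}
J.~H. van Lint and R.~M. Wilson, ``On the minimum distance of cyclic codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~32, no.~1, pp.~23--40, 1986.

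\bibitem{MKL}
O.~Milenkovic, N.~Kashyap, and D.~Leyba, ``Shortened array codes of large girth,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~8, pp.~3707--3722, 2006; arXiv:cs/0504016.

\bibitem{Par}
N.~Parvatov, ``Uniform hypergraphs of girth 6 and 8 from generalized polygons,'' arXiv:2601.06374.

\bibitem{Pre}
S.~Prendiville, ``Solving equations in dense Sidon sets,'' \emph{Math. Proc. Cambridge Philos. Soc.}, vol.~173, 2022.

\bibitem{Ruz}
I.~Z. Ruzsa, ``Solving a linear equation in a set of integers I,'' \emph{Acta Arith.}, vol.~65, no.~3, pp.~259--282, 1993.

\bibitem{TV}
C.~Timmons and J.~Verstra\"ete, ``A counterexample to sparse removal,'' \emph{European J. Combin.}, vol.~44, pp.~77--86, 2015.

\bibitem{Yek}
S.~Yekhanin, ``Nonlinear fixed-distance codes via real lifts of moment configurations,'' arXiv:2610.19960.

\bibitem{YD}
S.~Yekhanin and I.~Dumer, ``Long nonbinary codes exceeding the Gilbert--Varshamov bound for any fixed distance,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~10, pp.~2357--2362, 2004.

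\end{thebibliography}

\end{document}
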